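\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dL}{\delta^{\mathbf{L}}}
\newcommand{\dG}{\delta^{\mathbf{G}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{THM}[subsection]{Theorem}
\newtheorem{CONJ}[subsection]{Conjecture}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
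\newtheorem{lemma}[subsubsection]{Lemma}

\title{A direct proof of the bounds for Leopoldt's and Gross's defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11R27 (primary), 11J81 (secondary).}
\keywords{Leopoldt conjecture, Gross--Kuz'min conjecture, Artin representations, $p$-adic logarithms}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bounds of Laurent and Maksoud for the Leopoldt and Gross defects of an irreducible Artin representation. It uses neither the Baker--Brumer theorem nor the Waldschmidt--Roy theorem. Both are replaced by one application of B\'ezout's theorem and one count of functions modulo a power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an embedding $\Qb\subset\Qpb$, and normalize the $p$-adic logarithm by $\log_p p=0$. For an abelian group $A$, put $A^\wedge=\Qpb\otimes_{\Z_p}\varprojlim_j A/p^jA$. Let $K\subset\Qb$ be a finite Galois extension of $\Q$ with group $G$. It carries two $G$-equivariant $\Qpb$-linear regulator maps. \emph{Leopoldt's map}
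\[
\iota_K\colon \cO_K^{\times,\wedge}\longrightarrow \prod_{\gP\mid p}\cO_{K_\gP}^{\times,\wedge}
\]
comes from the inclusions of $K$ in its completions. \emph{Gross's map} is
\[
\sL_K\colon \cO_K[\tfrac1p]^{\times,\wedge}\longrightarrow \cH^\wedge,\qquad
u\longmapsto \bigl(-\log_p N_{K_\gP/\Q_p}(u)\bigr)_{\gP\mid p},
\]
where $\cH\subset\prod_{\gP\mid p}\Z_p$ consists of the vectors with coordinate sum zero.

\begin{CONJ}[Leopoldt \cite{Leo}; Gross \cite{Gro} and Kuz'min \cite{Kuz}]
The kernel of $\iota_K$ and the cokernel of $\sL_K$ are zero.
\end{CONJ}

Brumer \cite{Bru} settled the first assertion for abelian $K$, and Waldschmidt \cite{Wal81} showed that $\iota_K$ always has at least half of the predicted rank. Finer results are obtained one representation at a time. Let $(W,\rho)$ be a representation of $G$ over $\Qpb$. Applying $\Hom_G(W,-)$ to the regulator maps gives maps $\iota(\rho)$ and $\sL(\rho)$, and the \emph{defects} of $\rho$ are
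\[
\dL(\rho)=\dim\ker\iota(\rho),\qquad \dG(\rho)=\dim\coker\sL(\rho).
\]
These are the numbers $\dL_\Q(\rho)$ and $\dG_\Q(\rho)$ of \cite{Mak}. Let $\gP_0$ be the prime of $K$ given by $K\subset\Qpb$. Let $G_p$ and $G_\infty$ be the decomposition groups of $\gP_0$ and of an infinite place, and set
\[
d=\dim W,\qquad d^+=\dim W^{G_\infty},\qquad f=\dim W^{G_p}.
\]
The purpose of this note is to give a simpler proof of the main theorem of Maksoud's paper \cite[Theorem 1.5]{Mak}, whose first inequality goes back to Laurent \cite{Lau}.

\begin{THM}[Laurent, Maksoud]\label{thm:main}
Suppose that $\rho$ is irreducible. Both defects vanish when $d^+=f=0$, and in all other cases
\[
\dL(\rho)\le\frac{(d^+)^2}{d+d^+},\qquad \dG(\rho)\le\frac{f^2}{d^++2f}.
\]
\end{THM}

Maksoud first identifies $\iota(\rho)$ and $\sL(\rho)$ with matrices of linear forms in logarithms, using a lemma on local Galois representations for $\iota(\rho)$. He then invokes two transcendence theorems, and these carry the difficulty. The Baker--Brumer theorem \cite{Bru} shows that the entries are linearly independent, and Roy's theorem \cite[Corollary 1]{Roy} bounds the rank. Roy's theorem is in turn deduced from Waldschmidt's algebraic subgroup theorem \cite{Wal88}, which rests on Philippon's zero estimate with multiplicities \cite{Phi}. The more accessible Waldschmidt--Masser theorem, expounded in \cite{Das}, treats only rational combinations of logarithms, whereas $\rho$ need not be rational.

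We replace this whole chain by a direct proof of the following statement. A dot denotes the standard bilinear form on column vectors.

\begin{THM}\label{thm:rank}
Let $\alpha_1,\dots,\alpha_q\in\Qb^\times$ be such that $p,\alpha_1,\dots,\alpha_q$ are multiplicatively independent. Let $a,b\ge1$, and let $B_1,\dots,B_q$ be $a\times b$ matrices over $\Qb$ with the following property:
\begin{equation}\label{eq:star}\tag{$*$}
\text{for all nonzero $x\in\Qb^a$ and $y\in\Qb^b$, there is a $\nu$ with $x\cdot B_\nu y\neq0$.}
\end{equation}
Then the matrix $M=\sum_\nu B_\nu\log_p\alpha_\nu$ has rank at least $ab/(a+b)$.
\end{THM}

The statement is not new, since it follows from the theorems of Baker--Brumer and Roy taken together. For $a=b=1$ it is the Baker--Brumer theorem itself, which thus becomes an output of the argument. Our proof has no derivatives, no multiplicities, no extrapolation and no optimization over subgroups. Theorem \ref{thm:main} then follows from two inclusions of kernels, without any local representation theory. The outside results we use are textbook ones: B\'ezout's theorem, the form of the closed subgroups of $\bG_a^{n_0}\times\bG_m^{n_1}$, and Dirichlet's unit theorem.

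The individual ideas have a history. Restricting scalars from the field of coefficients is a device from Roy's proof \cite{Roy}. Using polynomial factors in place of derivatives is Schneider's method in several variables, by which Waldschmidt reproves Baker's theorem in \cite[Chapter 6]{Wal00}. Counting Taylor coefficients rather than values comes from \cite{Wal81}. Lemma \ref{lem:zero}, which we prove in full, is the multiplicity-free zero estimate developed by Masser \cite{Mas}, Moreau \cite{Mor} and Philippon \cite{Phi}. Condition \eqref{eq:star}, and its verification by irreducibility, parallel the use of matrix coefficients by Dasgupta and Kakde \cite{DK}. Our contribution is the way these are combined. After restriction of scalars, two lines of inequalities exclude every subgroup that the zero estimate can produce (Proposition \ref{prop:nonvanishing}), and the general theorems become unnecessary.

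A proof of the $p$-adic Schanuel conjecture was announced by OpenAI in December 2026, as reported in \cite[\S1]{Ble}. It would imply that both defects vanish \cite[\S4.2]{Mak}. We have not examined that work and make no use of it.

Section \ref{sec:transcendence} proves Theorem \ref{thm:rank}. Section \ref{sec:regulator} applies it to the isotypic components of unit groups, and Section \ref{sec:bounds} deduces Theorem \ref{thm:main}.

\section{Ranks of matrices of $p$-adic logarithms}\label{sec:transcendence}

\subsection{A zero lemma}
Let $\bG=\bG_a^{n_0}\times\bG_m^{n_1}$ over $\Qb$, with $n=n_0+n_1\ge1$. We write its group law additively. Let $D_0,D_1$ be positive integers. A polynomial on $\bG$ has \emph{type} $(D_0,D_1)$ if its degree is at most $D_0$ in each additive coordinate and at most $D_1$ in each multiplicative coordinate. Translations preserve the type. We use two standard facts.
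\begin{itemize}
\item The degrees of the irreducible components of a linear section of a projective variety add up to at most the degree of the variety. This is B\'ezout's theorem \cite[Theorem I.7.7]{Har}, applied one hyperplane at a time.
\item Every closed subgroup of $\bG$ is a product $H_0\times H_1$, where $H_0$ is a linear subspace of $\bG_a^{n_0}$ and $H_1\subset\bG_m^{n_1}$ is an intersection of kernels of characters \cite[4.7, 8.2]{Bor}.
\end{itemize}

\begin{lemma}\label{lem:zero}
Let $\Sigma$ be a finite subset of $\bG$ containing $0$. Suppose that a nonzero polynomial $P$ of type $(D_0,D_1)$ vanishes on the $n$-fold sum $\Sigma+\dots+\Sigma$. Then there is a closed subgroup $H=H_0\times H_1\ne\bG$ such that
\[
|(\Sigma+H)/H|\le n!\,D_0^{c_0}D_1^{c_1},\qquad\text{where } c_i=n_i-\dim H_i.
\]
\end{lemma}

\begin{proof}
Let $Z_j\subset\bG$ be the common zero set of the translates of $P$ by sums of $j$ elements of $\Sigma$. Then $0\in Z_n\subset\dots\subset Z_0\neq\bG$, so $\dim Z_{j+1}=\dim Z_j$ for some $j<n$. Choose a component $V$ of $Z_{j+1}$ of this dimension, and let $H\neq\bG$ be its stabilizer. Since $Z_{j+1}+\Sigma\subset Z_j$, the translates of $V$ by elements of $\Sigma$ are components of $Z_j$. There are $|(\Sigma+H)/H|$ of them.

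The monomials of type $(D_0,D_1)$ embed $(\mathbb{P}^1)^n\supset\bG$ in a projective space, with degree $n!\,D_0^{n_0}D_1^{n_1}$, and $Z_j$ is a linear section of $\bG$. By B\'ezout's theorem it suffices to show that the closure of each translate $V'$ has degree at least $\Delta=D_0^{\dim H_0}D_1^{\dim H_1}$.

As $V'$ contains a coset of $H$, some $\dim H_0$ additive and $\dim H_1$ multiplicative coordinates are algebraically independent on $V'$. Complete them by further coordinates to a transcendence basis of its function field. The monomials of type $(lD_0,lD_1)$ in this basis are linearly independent on $V'$, and they are restrictions of forms of degree $l$. Hence the Hilbert function of the closure of $V'$ is at least $\Delta\, l^{\dim V'}$, and its degree is at least $\Delta$.
\end{proof}

\subsection{Restriction of scalars}
We now take up the data of Theorem \ref{thm:rank}. Raise all the $\alpha_\nu$ to a suitable common power, divide each by a power of $p$, and clear the denominators of the $B_\nu$. This preserves the hypotheses and multiplies $M$ by a positive integer. We may therefore assume that $\alpha_\nu\equiv1\pmod{p^2}$ in $\Qpb$ and that the entries of the $B_\nu$ are algebraic integers.

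Let $F\subset\Qb$ be a Galois number field containing these entries and the $\alpha_\nu$. Write $m$ for its degree and $\cO$ for its ring of integers, and let $\sigma$ range over $\Gal(F/\Q)$. For $x\in X=\cO^a$ and $y\in Y=\cO^b$, put
\[
\langle x,y\rangle=\prod_\nu\alpha_\nu^{\Tr_{F/\Q}(x\cdot B_\nu y)}.
\]
Take $n_0=(m-1)b$ and $n_1=ma$, choose a $\Z$-basis $(x_i)$ of $X$, and define a homomorphism
\[
\phi\colon Y\longrightarrow\bG,\qquad
\phi(y)=\bigl((\sigma y)_{\sigma\ne1},\ (\langle x_i,y\rangle)_{1\le i\le n_1}\bigr).
\]
The characters of $\bG_m^{n_1}$ correspond to the elements $x\in X$, and they pull back to the functions $\langle x,-\rangle$.

Fix a $\Z$-basis of $Y$, and let $Y(S)$ be the set of elements with all coordinates in $[0,S]$. Note that $n+b=m(a+b)$. For an integer $t\ge2$, set
\[
D_0=t^{m(a+b)},\qquad D_1=t^b,\qquad S=n!\,t^n,\qquad\text{so that}\quad D_1S=n!\,D_0.
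\]

\begin{proposition}\label{prop:nonvanishing}
No nonzero polynomial of type $(D_0,D_1)$ vanishes on $\phi(Y(nS))$.
\end{proposition}

\begin{proof}
Suppose one does, and let $H$ be given by Lemma \ref{lem:zero} for $\Sigma=\phi(Y(S))$. Put $Y'=\phi^{-1}(H)$, and let $e$ be the rank of $Y/Y'$. Some $e$ of the basis vectors of $Y$ are independent modulo $Y'$, so
\begin{equation}\label{eq:obstruction}
(S+1)^e\le n!\,D_0^{c_0}D_1^{c_1}.
\end{equation}
The trace form is nondegenerate. Hence the subspace $\Q Y'$ of $F^b$ is cut out by equations $\Tr(z_i\cdot y)=0$, where $z_1,\dots,z_e\in F^b$ are linearly independent over $\Q$. If $s$ is the rank of these vectors over $F$, then $e\le ms$. We claim that
\begin{equation}\label{eq:two}
c_0\le e-s\qquad\text{and}\qquad bc_1\le mas.
\end{equation}

A linear form vanishing on $H_0$ pulls back to a function $\sum_{\sigma\ne1}\mu_\sigma\cdot\sigma y$ vanishing on $Y'$. This function equals $\sum_i\lambda_i\Tr(z_i\cdot y)$ for some $\lambda\in\Qb^e$. Since the automorphisms $\sigma$ are linearly independent, we may compare coefficients. We find that $\lambda$ determines the $\mu_\sigma$, and the coefficient of $\sigma=1$ gives $\sum_i\lambda_iz_i=0$. The solutions of this equation form a space of dimension $e-s$, whence $c_0\le e-s$.

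The second inequality is clear if $s=b$, as $c_1\le ma$. If $s<b$, pick a nonzero $y\in Y$ with $z_i\cdot y=0$ for all $i$. After multiplying $y$ by a positive integer, we have $\cO y\subset Y'$. A character trivial on $H_1$ thus corresponds to an $x\in X$ with $\langle x,\cO y\rangle=1$. The $\alpha_\nu$ being multiplicatively independent, we get $\Tr(\lambda\,x\cdot B_\nu y)=0$ for all $\lambda\in\cO$ and all $\nu$. So $x\cdot B_\nu y=0$ for all $\nu$, and $x=0$ by \eqref{eq:star}. Therefore $c_1=0$, and \eqref{eq:two} is proved.

By \eqref{eq:two}, the exponent of $t$ in $D_0^{c_0}D_1^{c_1}$ is at most
\[
m(a+b)(e-s)+mas=ne+b(e-ms)\le ne.
\]
Now \eqref{eq:obstruction} gives $(n!\,t^n+1)^e\le n!\,t^{ne}$, which forces $e=0$. Then $s=0$, and $c_0=c_1=0$ by \eqref{eq:two}. This contradicts $H\neq\bG$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
Let $r$ be the rank of $M$, and let $R$ be the valuation ring of the closure of $F$ in $\Qpb$. All implied constants below are independent of $t$. Let $\cP$ be the set of polynomials of type $(D_0,D_1)$ with integer coefficients in $[0,2^{D_0})$, so that
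\[
\log_2|\cP|\ge D_0^{n_0+1}D_1^{n_1}.
\]
Each $P\in\cP$ gives a function $P\circ\phi\colon Y\to R$. We count these functions modulo a power of $p$ in two ways.

\smallskip
\emph{They are pairwise distinct modulo $p^N$, for an integer $N$ with $D_0\le N\ll D_0\log t$.}
Let $P$ be the difference of two distinct elements of $\cP$. By Proposition \ref{prop:nonvanishing}, there is a $y\in Y(nS)$ with $\xi=P(\phi(y))\ne0$. The number $\xi$ is a sum of $t^{O(1)}$ terms. Each is the product of an integer of absolute value less than $2^{D_0}$, at most $n_0D_0$ entries of the vectors $\sigma y$, and powers of the $\alpha_\nu$ with exponents $O(D_1S)=O(D_0)$. Multiplying $\xi$ by a positive integer of size $2^{O(D_0)}$ therefore gives a nonzero element of $\cO$ whose complex conjugates have absolute value at most $t^{O(D_0)}$. Its norm is a nonzero integer of absolute value at most $t^{O(D_0)}$, and it is divisible by $\xi$ in $R$. So $\xi\notin p^NR$ as soon as $p^N$ exceeds this bound.

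\smallskip
\emph{Modulo $p^N$, they are polynomials of small degree in $r+n_0$ fixed linear forms.}
The matrices $M_\sigma=\sum_\nu\sigma(B_\nu)\log_p\alpha_\nu$ have entries in $p^2R$, and expanding the trace gives
\[
\log_p\langle x,y\rangle=x\cdot My+\sum_{\sigma\ne1}\sigma x\cdot M_\sigma\,\sigma y.
\]
As $R$ is a principal ideal domain, we can write $M=p^2M'M''$ with matrices $M'$ and $M''$ over $R$ of sizes $a\times r$ and $r\times b$. Put
\[
u(y)=\bigl(M''y,\ (\sigma y)_{\sigma\neq1}\bigr)\in R^{r+n_0}.
\]
For each $x\in X$ we then have $\langle x,y\rangle=\exp\bigl(p^2\ell_x(u(y))\bigr)$, where $\ell_x$ is a linear form over $R$. Since $p^{2j}/j!\in p^j\Z_p$, this is congruent modulo $p^N$ to a polynomial over $R$ in $u(y)$ of degree less than $N$. Consequently each $P\circ\phi$ is given modulo $p^N$ by a polynomial in $u(y)$ over $R/p^NR$, of degree less than $N+D_0\le 2N$ in each variable. There are at most $(p^{mN})^{(2N)^{r+n_0}}$ such polynomials.

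\smallskip
Comparing the two counts gives $D_0^{n_0+1}D_1^{n_1}\ll(D_0\log t)^{r+n_0+1}$, that is,
\[
t^{mab}\ll t^{m(a+b)r}(\log t)^{r+n_0+1}.
\]
Letting $t\to\infty$, we obtain $ab\le(a+b)r$. \qed

\section{Isotypic components of unit groups}\label{sec:regulator}

In this section $(W,\rho)$ is a nontrivial irreducible representation of $G$.

\subsection{Dimensions}
After adding a trivial summand, $\cO_K^{\times,\wedge}$, $\cO_K[\frac1p]^{\times,\wedge}$ and $\cH^\wedge$ become the permutation representations on $G/G_\infty$, on $G/G_\infty\sqcup G/G_p$ and on $G/G_p$. For $\cH^\wedge$ this is clear. For the other two it follows by comparing characters, because the logarithmic embedding in Dirichlet's $S$-unit theorem is $G$-equivariant. Frobenius reciprocity yields
\begin{equation}\label{eq:dims}
\begin{gathered}
\dim\Hom_G(W,\cO_K^{\times,\wedge})=d^+,\qquad
\dim\Hom_G(W,\cO_K[\tfrac1p]^{\times,\wedge})=d^++f,\\
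\dim\Hom_G(W,\cH^\wedge)=f.
\end{gathered}
\end{equation}

\subsection{The logarithmic pairing}
Extend $\log_p$ linearly to $\cO_K[\frac1p]^{\times,\wedge}=\Qpb\otimes\cO_K[\frac1p]^\times$.

\begin{proposition}\label{prop:pairing}
Let $A$ be $W$ or $W^{G_p}$, and let $\cU$ be $\cO_K^\times$ or $\cO_K[\frac1p]^\times$. Suppose that $a=\dim A$ and $b=\dim\Hom_G(W,\cU^\wedge)$ are positive. Then the pairing
\[
A\times\Hom_G(W,\cU^\wedge)\longrightarrow\Qpb,\qquad (w,\Psi)\longmapsto\log_p\Psi(w),
\]
has rank at least $ab/(a+b)$.
\end{proposition}

\begin{proof}
Let $W_0$ be a model of $W$ over $\Qb$. The two spaces come by extension of scalars from a subspace $A_0\subset W_0$ and from $\Hom_G(W_0,\Qb\otimes\cU)$. Choose $p$-units $\alpha_\nu$ such that $p,\alpha_1,\dots,\alpha_q$ is a basis of $\Q\otimes\cO_K[\frac1p]^\times$. For $w$ and $\Psi$ in these $\Qb$-spaces, write
\[
\Psi(w)=B_0(w,\Psi)\otimes p+\sum_{\nu=1}^qB_\nu(w,\Psi)\otimes\alpha_\nu .
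\]
The $B_\nu$ are bilinear forms over $\Qb$, and the pairing is $\sum_{\nu\ge1}B_\nu\log_p\alpha_\nu$. By Theorem \ref{thm:rank}, it remains to check \eqref{eq:star}. Suppose that $\Psi\neq0$ and that $B_\nu(w,\Psi)=0$ for all $\nu\ge1$. Then $\Psi(w)$ is fixed by $G$. As $W_0$ is irreducible, $\Psi$ is injective, so $w$ is fixed by $G$. As $\rho$ is nontrivial, $w=0$.
\end{proof}

\section{Bounds on the two defects}\label{sec:bounds}

For the trivial representation, the source of $\iota(\rho)$ and the target of $\sL(\rho)$ are zero, so both defects vanish. We therefore keep $\rho$ irreducible and nontrivial. By \eqref{eq:dims}, $\dL(\rho)=0$ if $d^+=0$, and $\dG(\rho)=0$ if $f=0$. The next two statements thus complete the proof of Theorem \ref{thm:main}.

\subsection{Leopoldt's defect}

\begin{theorem}
If $d^+>0$, then $\dL(\rho)\le(d^+)^2/(d+d^+)$.
\end{theorem}

\begin{proof}
The logarithm is a continuous homomorphism on $\cO_{K_{\gP_0}}^\times$, so its linear extension to $\cO_K^{\times,\wedge}$ factors through $\iota_K$. Every $\Psi\in\ker\iota(\rho)$ therefore pairs to zero with $W$. Proposition \ref{prop:pairing}, with $A=W$ and $\cU=\cO_K^\times$, gives
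\[
\dL(\rho)\le d^+-\frac{d\,d^+}{d+d^+}=\frac{(d^+)^2}{d+d^+}.\qedhere
\]
\end{proof}

\subsection{Gross's defect}

\begin{theorem}
If $f>0$, then $\dG(\rho)\le f^2/(d^++2f)$.
\end{theorem}

\begin{proof}
The $\gP_0$-coordinate of $\sL_K(u)$ is $-\sum_{g\in G_p}\log_p(gu)$. For $u=\Psi(w)$ with $w\in W^{G_p}$, it equals $-|G_p|\log_p\Psi(w)$. Every $\Psi\in\ker\sL(\rho)$ therefore pairs to zero with $W^{G_p}$. So the rank of $\sL(\rho)$ is at least that of the pairing in Proposition \ref{prop:pairing}, with $A=W^{G_p}$ and $\cU=\cO_K[\frac1p]^\times$. By \eqref{eq:dims},
\[
\dG(\rho)\le f-\frac{f(d^++f)}{d^++2f}=\frac{f^2}{d^++2f}.\qedhere
\]
\end{proof}

\end{document}
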